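\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
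\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Crystalline creep of droplets]{Mean curvature flow of droplets on periodic
substrates: crystalline creep inside the pinning interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean curvature flow of a droplet on a plane whose adhesion
coefficient is periodic with a small period. The standard macroscopic law for its
contact line is rate-independent hysteresis. We show that this law fails for an open
set of coefficients, of arbitrarily small contrast. On these substrates there is an
interval of contact angles at which flat fronts are pinned in every direction.
Nevertheless every smooth convex droplet with angles in this interval recedes, through
facets whose speed is comparable to the reciprocal of their length.
\end{abstract}

\maketitle

\section{Introduction}

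A drop on a real surface can rest with any contact angle in a certain interval. This
phenomenon, called contact angle hysteresis, is attributed to small heterogeneities of
the solid. Its static theory has been developed in \cite{AD05,CM07} and, for the
Bernoulli approximation, in \cite{CL07,FS19,F21}. In a periodic medium one associates
with each direction $e$ a \emph{pinning interval} $[\theta_r(e),\theta_a(e)]$, made of
the angles at which a flat front whose contact line has normal $e$ is trapped; see
\cite{LFO26} for its numerical computation. The usual macroscopic model
\cite{DGO07,AD11,FKP23} then prescribes that
\begin{equation}\label{eq:hyst}
\text{the contact line recedes only if $\theta=\theta_r(e)$, and advances only if
$\theta=\theta_a(e)$.}
\end{equation}
This law is rate independent: it involves the sign of the velocity of the contact line,
but not its size.

In this paper we ask whether \eqref{eq:hyst} follows from the microscopic dynamics.
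Let $\Omega=\R^2\times(0,+\infty)$, and let $E(t)\subset\Omega$ be a droplet with
outer normal $\nu$, outer normal velocity $V$ and mean curvature $H$, evolving by
\begin{equation}\label{eq:flow}
V=-H\quad\text{on }\Omega\cap\p E(t),\qquad
\nu\cdot e_3=\beta_\e:=\beta(\cdot/\e)\quad\text{on the contact line},
\end{equation}
where $\beta:\R^2\to(-1,1)$ is continuous and $\Z^2$-periodic. Global weak solutions
with a nonconstant contact angle were constructed by Bellettini and Kholmatov
\cite{BK18}, by the method of \cite{ATW93,LS95}. We use their notion of solution.

\begin{definition}\label{def:gmm}
Let $E_0\subset\Omega$ be a bounded set of finite perimeter. For $\lambda\ge1$ set
$E_\lambda(0)=E_0$ and, given $F=E_\lambda(k-1)$, let $E_\lambda(k)$ be a minimizer of
\[
\cA(E)=P(E,\Omega)-\int_{\p\Omega}\beta_\e\chi_E\,d\cH^2
+\lambda\int_{E\Delta F}\dist(x,\Omega\cap\p F)\,dx ,
\]
with $E_\lambda(k)=\emptyset$ if $F=\emptyset$. A generalized minimizing movement
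(GMM) starting from $E_0$ is a family $E^\e(t)$ such that
$E_{\lambda_j}([\lambda_jt])\to E^\e(t)$ in $L^1(\Omega)$ for all $t\ge0$, along some
sequence $\lambda_j\to+\infty$.
\end{definition}

Minimizers and GMMs exist by \cite[Theorems 4.1 and 7.1]{BK18}. For fixed $\e$, the
convergence of a related scheme to the level set flow is proved in \cite{EJ26}. Much less is
known about the limit $\e\to0$. The closest result is due to Feldman and Huang
\cite{FH25}, who treat the heat equation with the boundary condition
$\p_zu=f(u/\e)$, a linearized model of \eqref{eq:flow} on a striped substrate. They
prove that the limit is indeed a rate-independent law, and they recall that such laws
have long been expected to arise from gradient flows of oscillating energies.
Rate-dependent effective laws were obtained in \cite{G06,K08} for models in which the
contact line has a finite mobility from the start. Problem \eqref{eq:flow} contains no
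such friction.

We show that for doubly periodic substrates \eqref{eq:hyst} is false in general. By a
\emph{smooth droplet} we mean the intersection of $\Omega$ with a bounded smooth open
set whose boundary is transversal to $\p\Omega$. We write $\Tr E\subset\p\Omega$ for
the wetted region of $E$. If $\omega\subset\R^2$ is smooth, bounded and convex, and
$a>0$ is small, then $\omega[a]$ denotes the set obtained by cutting from $\omega$ four
caps of area $a$, along lines orthogonal to $e_1,e_2,-e_1,-e_2$.

\begin{theorem}[\bf Pinning and creep]\label{teo:main}
Let $-1<\beta_0<\beta_1<1$ and let $J\subset(\beta_0,\beta_1)$ be a compact interval.
There exist constants $0<c<C$ and an open set $\cU\subset C(\R^2/\Z^2)$, containing a
smooth function with values in $[\beta_0,\beta_1]$, with the following property. Let
$\beta\in\cU$. Let $E_0$ be a smooth droplet with wetted region $\omega$, such that
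$\nu\cdot e_3\in J$ on $\p\omega$. For each $\e>0$ let $E^\e(t)$ be any GMM starting
from $E_0$.
\begin{itemize}
\item[a)] Let $\Sigma$ be a connected component of the set of points of $\p\omega$ with
a given outer normal $e$; thus $\Sigma$ is a point or a segment. Suppose that
$e\notin\{\pm e_1,\pm e_2\}$, or that $x\cdot e$ is monotone along $\p\omega$ near
$\Sigma$. Then there are a neighbourhood $O$ of $\Sigma$ and $t_0>0$ such that, for all
small $\e$ and all $t\le t_0$, the set $O\cap(\omega\,\Delta\Tr E^\e(t))$ lies within
distance $5\e$ of $\p\omega$, up to a null set.
\item[b)] If $\omega$ is convex, there is $t_0>0$ such that for every $t\in(0,t_0]$
\[
\lim_{\e\to0}\cH^2\big(\Tr E^\e(t)\setminus\omega[ct]\big)=0,\qquad
\lim_{\e\to0}\cH^2\big(\omega[Ct]\setminus\Tr E^\e(t)\big)=0 .
\]
\end{itemize}
\end{theorem}

The angles with cosine in $J$ belong to the pinning interval of every direction
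(Remark \ref{rem:planes}). For a droplet whose angles have cosine in the interior of $J$, the law
\eqref{eq:hyst} therefore predicts that the contact line stays fixed for a short time.
Part b) shows that if $\omega$ is convex, the droplet instead loses wetted area
at a positive and finite rate. In the four coordinate directions, a facet of length $L$
recedes with speed comparable to $1/L$, and a point of positive curvature $k$ recedes
by an amount comparable to $k^{1/3}t^{2/3}$. This applies in particular to spherical
caps. The limit motion is also nonlocal along the contact line: by a), the same segment
with the same angle does not move if the contact line bends the other way at one of its
ends.

A speed proportional to $1/L$ is the law of motion by crystalline curvature. Such laws
appear in the homogenization results \cite{BGN10,BMN17}, where the microscopic surface
energy is already of lattice or crystalline type. Here the surface energy is isotropic
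and there is no line tension.

The mechanism is as follows. The coefficient is close to $\beta_0$, which makes the
contact line recede, except on a network of thin curves where it is close to $\beta_1$.
A thin curve can hold a contact line lying along it, but not one that crosses it
transversally. The network contains all the lines $x_2=j\e/2$, and a facet passes such a
line by the lateral motion of a kink, as in the theory of crystal growth \cite{BCF51}.
We arrange that one end of the facet can supply kinks only for the even lines, and the
other end only for the odd lines. One end alone is then blocked. Two ends take turns,
and a kink runs back and forth between them. Each run takes a time of order $\e L$ and
displaces the facet by $\e/2$. That the two sides of a rational direction may behave
differently is already visible in the one-sided limits of the pinning interval studied
by Feldman \cite{F21}.

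Theorem \ref{teo:main} is not a complete homogenization theorem. It concerns short
times and a particular open class of substrates, and we do not prove that the rate of
creep converges to a single constant.

In Section \ref{sec:prel} we compare GMMs with smooth barriers, by a variant of the
usual argument showing that minimizing movements are viscosity solutions (see for
instance \cite{CMP15}). In Section \ref{sec:substrate} we construct the network, a
corrector that allows barriers to cross it (Lemma \ref{lem:corrector}), and the class
$\cU$. Sections \ref{sec:upper} and \ref{sec:lower} contain the upper and the lower
bounds on the recession. In both we join a microscopic barrier near the substrate to a
macroscopic one of different slope, in the spirit of \cite{E89,CL07}. Theorem
\ref{teo:main} is proved in Section \ref{sec:proof}.

\section{Some preliminaries}\label{sec:prel}

\subsection{Notation}
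We write $x=(s,y,z)\in\overline\Omega$, $\nabla'=(\p_s,\p_y)$ and
$\jp p=\sqrt{1+p^2}$. We set $\gamma=\beta/\sqrt{1-\beta^2}$, and define
$\gamma_\e,\gamma_0,\gamma_1$ from $\beta_\e,\beta_0,\beta_1$ in the same way. Where
$\nabla\varphi\ne0$, we denote by $\Pi$ the orthogonal projection onto
$(\nabla\varphi)^\perp$, and we set $\cT_\varphi f=\tr(\Pi\nabla^2f)$. For a function
$U(s,z,t)$ we set $\cM U=\tr(A\nabla^2U)$, where
\begin{equation}\label{eq:A}
A=\mathrm{Id}-\frac{\nabla U\otimes\nabla U}{1+|\nabla U|^2},\qquad
0\le A\le\mathrm{Id},\qquad A_{zz}\ge\frac1{1+U_z^2}.
\end{equation}

For $F\subset\Omega$ let $\spt F\subset\overline\Omega$ be the support of $\chi_F\,dx$,
and let
\[
\tilde d_F=\dist(\cdot,\spt F)-\dist(\cdot,\spt(\Omega\setminus F)).
\]
As in \cite{BK18}, a set is identified with its points of density one. Then the last
term of $\cA$ equals $\lambda\int_E\tilde d_F\,dx$ up to a constant.

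Fix $\e$ and a GMM. Let $\cL\subset\overline\Omega\times[0,+\infty)$ be the set of
limit points of sequences $(x_j,k_j/\lambda_j)$ with $x_j\in\spt E_{\lambda_j}(k_j)$.
Define $\cV$ in the same way from the complements $\Omega\setminus E_{\lambda_j}(k_j)$.
These sets, the liquid and the vapour, are closed, and their time slices satisfy
\begin{equation}\label{eq:slices}
\cL_t\cup\cV_t=\overline\Omega,\qquad \spt E^\e(t)\subseteq\cL_t,\qquad
\spt(\Omega\setminus E^\e(t))\subseteq\cV_t .
\end{equation}

\subsection{Comparison with smooth barriers}
With respect to bounded variations, the complements $\Omega\setminus E_\lambda(k)$
solve the same minimum problems with $-\beta_\e$ in place of $\beta_\e$. Hence the next
three lemmas also hold for the complements and for $\cV$, with this change of sign.

\begin{lemma}\label{lem:calibration}
Let $F=E_\lambda(k-1)\neq\emptyset$ and $E=E_\lambda(k)$. Let $O\subset\R^3$ be bounded and open,
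and let $X\in C^1(\overline O,\R^3)$ with $|X|\le1$. Suppose that near $\spt E$ the set
$\p O$ is a $C^1$ surface with inner unit normal $X$. Then $G=E\cap O$ satisfies
\begin{equation}\label{eq:calibration}
\int_G(\dv X+\lambda\tilde d_F)\,dx+\int_{\p\Omega}(X_3-\beta_\e)\chi_G\,d\cH^2\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_E^+$ be the trace of $\chi_E$ on $\Omega\cap\p O$ from inside $O$. By the
divergence theorem,
\[
\int_G\dv X\,dx+\int_{\p\Omega}X_3\chi_G\,d\cH^2
\le P(E,\Omega\cap O)-\int_{\Omega\cap\p O}\chi_E^+\,d\cH^2
\le P(E,\Omega)-P(E\setminus G,\Omega).
\]
Now use $\cA(E)\le\cA(E\setminus G)$.
\end{proof}

\begin{lemma}[\bf Continuity in time]\label{lem:holder}
There is $C_0$, depending only on $\|\beta\|_\infty$, such that every $x\in\cL_t$
satisfies
\[
\dist(x,E_0)\le C_0\sqrt t,\qquad
\dist(x,\cL_{t'})\le C_0\sqrt{t-t'}\quad\text{for }0\le t'<t .
\]
\end{lemma}

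\begin{proof}
Let $\bar\beta=\max\{\|\beta\|_\infty,\frac12\}$. Suppose that $B_\rho(\bar x)$ is
disjoint from $\spt E_\lambda(k)$, that $\bar x_3\ge\bar\beta\rho$, and that
$\lambda(\rho-\rho')\ge3/\rho'>0$. Apply \eqref{eq:calibration} to $E_\lambda(k+1)$,
with $O=B_{\rho'}(\bar x)$ and $X=(\bar x-x)/\rho'$. The first integrand is positive
and the second is nonnegative. Hence $B_{\rho'}(\bar x)$ is disjoint from
$\spt E_\lambda(k+1)$.

Now let $\dist(x,\spt E_\lambda(k))\ge2\rho$ and take $\bar x=x+\bar\beta\rho e_3$. We
can iterate with the radii $\rho-6i/(\lambda\rho)$ as long as they exceed
$\bar\beta\rho$. Thus $x\notin\spt E_\lambda(k+i)$ if
$6i/\lambda<(1-\bar\beta)\rho^2$. Passing to the limit gives the assertion, with
$C_0^2=24/(1-\bar\beta)$.
\end{proof}

\begin{lemma}[\bf Touching]\label{lem:touch}
Let $(x_0,t_0)\in\cL$ with $t_0>0$. Let $\varphi$ be of class $C^2$, with
$\varphi(x_0,t_0)=0$ and $\nabla'\varphi(x_0,t_0)\ne0$. Suppose that $\varphi\le0$ on
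$\cL\cap\{t\le t_0\}$ near $(x_0,t_0)$. Then at $(x_0,t_0)$
\[
\varphi_t\ge\cT_\varphi\varphi\quad\text{if }x_0\in\Omega,\qquad\qquad
\varphi_z\le\gamma_\e|\nabla'\varphi|\quad\text{if }x_0\in\p\Omega .
\]
\end{lemma}

\begin{proof}
Assume the contrary, and set $X=\nabla\varphi/|\nabla\varphi|$, so that
$\dv X=\cT_\varphi\varphi/|\nabla\varphi|$. Define, at $(x_0,t_0)$,
\[
K=\varphi_t/|\nabla\varphi|\quad\text{if }x_0\in\Omega,\qquad\qquad
K=|\varphi_t|/|\nabla'\varphi|\quad\text{if }x_0\in\p\Omega.
\]
In the first case $\dv X>K$ at $(x_0,t_0)$. In the second case $X_3>\beta_\e$ there,
and we replace $\varphi$ by $\varphi-\tau z+Nz^2$. For small $\tau>0$ this preserves
the hypotheses, the number $K$ and the inequality $X_3>\beta_\e$. Since $\Pi_{zz}>0$,
for large $N$ it also gives $\dv X>K$. In both cases, after subtracting
$|x-x_0|^4+(t-t_0)^2$, we may assume that $(x_0,t_0)$ is the only maximum point of
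$\varphi$ on $\cL\cap\{t\le t_0\}$ in a cylinder
$\overline{B_\rho(x_0)}\times[t_0-\rho,t_0+\rho]$.

Pass to a subsequence along which $(x_0,t_0)$ is approximated as in the definition of
$\cL$. Let $(x_j,t_j)$ maximize $\varphi-L_j(t-t_0)_+$ among the points
$(x,k/\lambda_j)$ of the cylinder with $x\in\spt E_{\lambda_j}(k)$. If
$L_j\to+\infty$ slowly enough, the maximum is at least $-o(1)$, and therefore
$(x_j,t_j)\to(x_0,t_0)$. Write $\lambda=\lambda_j$, $E=E_\lambda(\lambda t_j)$,
$F=E_\lambda(\lambda t_j-1)$, $m_j=\varphi(x_j,t_j)$ and
\[
O=B_\rho(x_0)\cap\{\varphi(\cdot,t_j)>m_j-\lambda^{-2}\},\qquad G=E\cap O .
\]
Then $|G|>0$, and $\overline O\cap\spt E$ shrinks to $x_0$ as $j\to+\infty$.

By maximality, $\varphi(\cdot,t_j-1/\lambda)\le m_j$ on $B_\rho(x_0)\cap\spt F$. On $G$
we have $\varphi(\cdot,t_j-1/\lambda)\ge m_j-(\varphi_t(x_0,t_0)+o(1))/\lambda$. It
follows that $\lambda\tilde d_F\ge-K-o(1)$ on $G$. (If $x_0\in\p\Omega$, one leaves
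$\spt F$ by moving horizontally, in the direction $\nabla'\varphi$.) For large $j$ the
left-hand side of \eqref{eq:calibration} is then positive, a contradiction.
\end{proof}

\subsection{Local description near the contact line}\label{subsec:local}
Let $E_0$ be a smooth droplet. Suppose that an arc of $\p\omega$ is the graph $y=b(s)$
over a compact interval $I$, and that $\omega$ lies above it. For suitable small
$\rho,r>0$, in the box
\[
\{s\in I,\ |y-b(s)|\le\rho,\ 0\le z\le r\}
\]
the droplet is $\{y>u_0(s,z)\}$, where $u_0$ is smooth and $|u_0-b|\le\rho/2$.
Considering only points of this box, set
\[
u^-(s,z,t)=\min\{y:(s,y,z)\in\cL_t\},\qquad
u^+(s,z,t)=\max\{y:(s,y,z)\in\cV_t\}.
\]
Thus recession corresponds to an increase of $u^\pm$. By Lemma \ref{lem:holder}, for
every small $\zeta>0$ there is $t_0>0$, independent of $\e$ and of the GMM, such that
$u^\pm$ are well defined and
\begin{equation}\label{eq:close}
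|u^\pm-u_0|<\zeta\qquad\text{on }I\times[0,r]\times[0,t_0].
\end{equation}
The function $u^+$ is upper semicontinuous and $u^-$ is lower semicontinuous. By
\eqref{eq:slices}, inside the box and up to null sets,
\begin{equation}\label{eq:trace}
\{y>u^+(s,0,t)\}\subseteq\Tr E^\e(t)\subseteq\{y\ge u^-(s,0,t)\}.
\end{equation}

Let $s$ be interior to $I$, $0\le z<r$ and $t>0$. We say that $U$ \emph{touches} $u^+$
at $(s,z,t)$ if $U=u^+$ there and $U\ge u^+$ at all nearby points with time at most
$t$. For $u^-$ we require $U\le u^-$ instead. If $U$ is of class $C^2$ and touches
$u^+$, then Lemma \ref{lem:touch}, applied to $\cV$ and $\varphi=y-U$, gives
\begin{equation}\label{eq:visc}
U_t\le\cM U\quad\text{if }z>0,\qquad\qquad
U_z\ge\gamma_\e(s,U)\jp{U_s}\quad\text{if }z=0 .
\end{equation}
If $U$ touches $u^-$, the opposite inequalities hold.

\begin{lemma}[\bf Gluing of barriers]\label{lem:glue}
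Let $Q=[s',s'']\times[0,r']\subseteq I\times[0,r]$. Let $U_i$ be finitely many
continuous functions, defined on $Q_i\times[t',t'']$ for closed rectangles
$Q_i\subseteq Q$, one of which is $Q$. Call $U_i$ \emph{active} at a point if it attains
the minimum of the functions defined there. Assume that:
\begin{itemize}
\item[i)] $u^+<U_i$ for each $i$ at the points with $t=t'$, $s\in\{s',s''\}$ or $z=r'$;
\item[ii)] if $U_i$ is active at any other point $(s,z,t)$, then $Q_i$ is a
neighbourhood of $(s,z)$ in $Q$, and $U_i$ does not touch $u^+$ at $(s,z,t)$.
\end{itemize}
Then $u^+<U_i$ on $Q_i\times[t',t'']$ for each $i$. The same holds for $u^-$, with the
maximum in place of the minimum and the inequalities reversed.
\end{lemma}

\begin{proof}
Otherwise the compact set $\bigcup_i\{u^+\ge U_i\}$ has a point $(s,z,t)$ of least
time. By i), condition ii) applies there. If $U_i$ is active at this point, then
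$u^+\ge U_i$ at it, and $u^+<U_i$ at earlier times. By Lemma \ref{lem:holder}, each
point of $\cV_t$ is a limit of points of earlier slices. So $u^+\le U_i$ near $(s,z)$
also at time $t$. Hence $U_i$ touches $u^+$, contrary to ii).
\end{proof}

\section{Construction of the substrate}\label{sec:substrate}

Fix $\delta\in(0,\frac1{20})$ such that $\xi/\sqrt{1-\xi^2}$ belongs to
$[\gamma_0+12\delta,\gamma_1-12\delta]$ for all $\xi\in J$. Set
\[
\Gamma=1+|\gamma_0|+|\gamma_1|,\quad \eta=\frac{\delta}{4\Gamma},\quad
Z=\frac5\delta,\quad \mu=\frac1{1+4\Gamma^2},\quad
R=\max\Big\{\frac Z{\mu\delta},\frac{12}{\eta^2}\Big\}.
\]
Given a slope $m\in[-1,1]$, we write $\alpha_i=\gamma_i\jp m$ for $i=0,1$. Then
$|\alpha_i|+10\delta\le2\Gamma$, and
\begin{equation}\label{eq:slopes}
|\gamma_i\jp p-\alpha_i|\le\delta,\qquad \jp p\le\tfrac32
\qquad\text{whenever }|p-m|\le3\eta .
\end{equation}

\subsection{The network}
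Let $h(s)=(s_+)^2/(2R)$. The network $\cN\subset\R^2$ is the union of the two curves
\[
\{y=h(s),\ |s|\le2R\},\qquad \{y=\tfrac12+h(-s),\ |s|\le2R\},
\]
of their rotations by multiples of $\pi/2$, and of all integer translates of these. It
contains the lines $y=j/2$, $j\in\Z$. Splitting each curve at its vertex, we regard $\cN$ as a
locally finite union of smooth compact \emph{arcs}, of four kinds:
\begin{itemize}
\item[1)] horizontal segments at heights in $\frac12\Z$;
\item[2)] increasing half-parabolas with vertex at a height in $\Z$;
\item[3)] decreasing half-parabolas with vertex at a height in $\frac12+\Z$;
\item[4)] arcs on which $|ds/dy|\le2$.
\end{itemize}
Let $n_0$ be the largest number of arcs within distance $1$ of a point, and set
\[
\mu_1=\frac1{1+(16\Gamma n_0)^2},\qquad \sigma=\frac{\mu_1\delta}Z,\qquad
R_1=\max\{R,1/\sigma\}.
\]

\subsection{Curves transversal to the network}
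By Sard's theorem there is $y_0\in\R$ such that no number in $y_0+\Z$ is a critical
value of the restriction of $y+(s-k)^2/(2R_1)$ to an arc, for any $k\in\Z$. Then the
\emph{domes}
\begin{equation}\label{eq:domes}
y=y_0+l-\frac{(s-k)^2}{2R_1},\qquad k,l\in\Z,
\end{equation}
are nowhere tangent to an arc.

Next fix $P>0$ large and a smooth function $\Theta$ such that $\Theta=0$ on
$(-\infty,0]$, $\Theta=\frac12$ on $[P,+\infty)$, and
\[
0<\Theta'<(2R)^{-1/2},\qquad |\Theta''|\le\sigma/2\qquad\text{on }(0,P).
\]
The \emph{kinks} are the curves
\begin{equation}\label{eq:kinks}
y=l+\tfrac14+\Theta(s-a),\qquad y=l+\tfrac34+\Theta(a-s),\qquad l\in\Z,\ a\in\R .
\end{equation}

\begin{lemma}\label{lem:kinks}
No kink is tangent to an arc.
\end{lemma}

\begin{proof}
A kink of the first family has heights in $l+[\frac14,\frac34]$ and slopes in
$[0,(2R)^{-1/2})\subset[0,\frac12)$. This excludes arcs of kind 4). At these heights an
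arc of kind 2) is at vertical distance at least $\frac14$ from its vertex, so its slope
is at least $(2R)^{-1/2}$. A tangency with an arc of kind 1) or 3) would have slope
zero, and so it would occur at height $l+\frac12$. But there the kink has positive
slope. The second family is treated in the same way, with kinds 2) and 3) exchanged.
\end{proof}

Let $\cK$ be the set of triples $(s,y,p)$ with $|p|\le2$ such that a dome or a kink
passes through $(s,y)$ with slope $p$. This set is compact modulo $\Z^2$.

\subsection{A corrector}
The next lemma shows that a barrier whose contact line is transversal to $\cN$ is not
affected by the values of $\beta$ in a sufficiently thin neighbourhood of $\cN$.

\begin{lemma}[\bf Crossing the network]\label{lem:corrector}
There exist $w>0$ and a smooth function $v$ on $\overline\Omega$, $\Z^2$-periodic in
$(s,y)$, with $|v|<1$ and $|v_y|\le\frac12$, having the following property. Let
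$m\in[-1,1]$, let $g(s,t)$ be of class $C^2$, and set
\[
\varphi=g(s,t)+(\alpha_0+4\delta)z+\frac{\delta z^2}Z+v(s,y,z)-y .
\]
Consider a zero of $\varphi$ with $0\le z\le Z$ at which
\[
(s,g,g_s)\in\cK,\qquad |g_s-m|\le3\eta,\qquad |g_t|+|g_{ss}|\le\sigma .
\]
Then $\varphi_t<\cT_\varphi\varphi$ at this point. If $z=0$, then
$\varphi_z>(\gamma_0+\delta)|\nabla'\varphi|$. If $z=0$ and
$\dist((s,y),\cN)\le2w$, then $\varphi_z>\Gamma|\nabla'\varphi|$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We define $v$. The $i$-th arc lies in the zero set of a polynomial
$f_i(s,y)$ with $|\nabla f_i|\ge1$. By transversality and compactness there is
$\vartheta\in(0,1)$ such that
\begin{equation}\label{eq:transv}
|\nabla f_i(s,y)\cdot(1,p)|\ge\vartheta
\end{equation}
whenever $(s,y)$ is within $\vartheta$ of the $i$-th arc and $(s,y,p)$ is within
$\vartheta$ of $\cK$. Choose smooth cutoffs $\chi_i:\overline\Omega\to[0,1]$, equal to
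$1$ near the $i$-th arc, and supported where $z<\vartheta/(8\Gamma)$ and $(s,y)$ is
within $\vartheta$ of that arc. We choose $f_i$ and $\chi_i$ compatibly with integer
translations. For $N\ge1$ and small $\kappa>0$ set $r_0=e^{-5\Gamma/\kappa}$ and
\[
W(f,\zeta)=N\varrho-\zeta\log\varrho,\qquad \varrho=\sqrt{f^2+\zeta^2},\qquad
v=\kappa\sum_i\chi_i^2\,W(f_i,z+r_0).
\]
We shall fix first $N$, then $\kappa$, and then $w$. Constants denoted by $C_N$ may
depend on $N$ but not on $\kappa$, $m$ or $g$.

{\bf Step 2.} We estimate the first derivatives. On the support of $\chi_i$ the
function $\varrho_i=\varrho(f_i,z+r_0)$ is bounded above, and it is at least $r_0$.
There $W$, $W_f$ and $W_\zeta+\log\varrho$ are bounded by $C_N$. Hence
\begin{equation}\label{eq:vgrad}
|v|+|\nabla'v|\le C_N\kappa,\qquad
-C_N\kappa\le v_z\le5\Gamma n_0+C_N\kappa .
\end{equation}
For small $\kappa$ this gives the stated bounds on $v$ and $v_y$. At the point
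considered it also gives
\[
\big||\nabla'\varphi|-\jp{g_s}\big|\le C_N\kappa,\qquad
\tfrac12\le|\nabla'\varphi|\le2,\qquad |\varphi_z|\le8\Gamma n_0,
\]
so that $\Pi_{zz}\ge\mu_1$. If $z=0$, then \eqref{eq:slopes} yields, for small
$\kappa$,
\[
\varphi_z\ge\alpha_0+4\delta-C_N\kappa>\alpha_0+3\delta+C_N\kappa
\ge(\gamma_0+\delta)|\nabla'\varphi| .
\]
Choose $w$ so small that $\chi_i=1$ and $\varrho_i\le2r_0$ at the points of $\p\Omega$
within $2w$ of the $i$-th arc. At these points $v_z\ge5\Gamma-C_N\kappa$, and so
$\varphi_z\ge3\Gamma-C_N\kappa>\Gamma|\nabla'\varphi|$.

{\bf Step 3.} We prove the differential inequality. We have
\[
\cT_\varphi\varphi-\varphi_t\ge\frac{2\mu_1\delta}Z-|g_{ss}|-|g_t|+\cT_\varphi v
\ge\sigma+\cT_\varphi v ,
\]
so it suffices to show that $\cT_\varphi v\ge-C_N\kappa$.

Suppose that the point lies in the support of $\chi_i$. Then
$|y-g|\le2\Gamma z+|v|\le\vartheta/2$. The plane $(\nabla\varphi)^\perp$ is spanned by
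vectors $(1,p,0)$ and $(0,p',1)$, where $|p-g_s|\le C_N\kappa\le\vartheta/2$ and
$|p'|\le16\Gamma n_0$. The differential of $F=(f_i,z+r_0)$ maps these vectors to
$(\nabla f_i\cdot(1,p),0)$ and $(p'\p_yf_i,1)$. By \eqref{eq:transv}, the eigenvalues of
the $2\times2$ matrix $\nabla F\,\Pi\,\nabla F^T$ lie between two positive constants
$c',C'$ independent of $N$ and $\kappa$.

Now $\nabla^2\varrho$ is nonnegative with trace $1/\varrho$, while
$|\nabla^2(\zeta\log\varrho)|$ is at most an absolute constant times $1/\varrho$.
Therefore, with $C''$ independent of $N$ and $\kappa$,
\[
\cT_\varphi(W\circ F)=\tr\big(\nabla F\,\Pi\,\nabla F^T\,\nabla^2W\big)
+W_f\,\cT_\varphi f_i\ge\frac{c'N-C''}{\varrho_i}-C_N .
\]
Fix $N$ such that $c'N-C''\ge1$. Since $\varrho_i(1+|\log\varrho_i|)^2$ is bounded,
Young's inequality gives
\[
\cT_\varphi(\chi_i^2\,W\circ F)\ge\frac{\chi_i^2}{\varrho_i}
-C_N\chi_i(1+|\log\varrho_i|)-C_N\ge-C_N .
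\]
Summing over the at most $n_0$ relevant indices concludes the proof.
\end{proof}

\begin{definition}[\bf The class $\cU$]\label{def:U}
$\cU$ is the set of continuous $\Z^2$-periodic functions $\beta:\R^2\to(-1,1)$ such that
$|\gamma|<\Gamma$ everywhere and
\[
\gamma>\gamma_1-\delta\ \text{ on }\{\dist(\cdot,\cN)\le w\},\qquad
\gamma<\gamma_0+\delta\ \text{ on }\{\dist(\cdot,\cN)\ge2w\}.
\]
\end{definition}

The set $\cU$ is open in the uniform norm, and it is invariant under rotation by
$\pi/2$. It contains every smooth periodic function with values in $[\beta_0,\beta_1]$
that equals $\beta_1$ on the first of the two sets above and $\beta_0$ on the second.

\subsection{Standing assumptions}\label{subsec:standing}
In Sections \ref{sec:upper} and \ref{sec:lower} we assume that $\beta\in\cU$ and that
$E_0$ is as in Theorem \ref{teo:main}. We consider an arc of $\p\omega$ as in Section
\ref{subsec:local} such that
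\begin{equation}\label{eq:window}
|b'-m|\le\eta\ \text{ on }I,\qquad\text{for some }m\in[-1,1].
\end{equation}
By the choice of $\delta$ and by \eqref{eq:slopes},
$\p_zu_0(s,0)\in[\alpha_0+11\delta,\alpha_1-11\delta]$. After decreasing $r$ we have
\begin{equation}\label{eq:initial}
b(s)+(\alpha_0+10\delta)z\le u_0(s,z)\le b(s)+(\alpha_1-10\delta)z .
\end{equation}
We fix a compact interval $I'$ in the interior of $I$. A \emph{bump} is a smooth
function $\phi\ge0$ on $I$, with $|\phi'|\le\eta$, which vanishes on $I'$ and is
positive at both endpoints of $I$.

We say that the arc is \emph{extremal} if $m=0$, $b$ is convex, and the set where $b$
attains its minimum $b_0$ lies in the interior of $I'$. In this case $\ell(D)$ denotes
the length of the interval $\{b\le b_0+D\}$.

We shall use the following elementary fact. Let $R'\ge R$, and let $f$ be of class
$C^{1,1}$ on $[s-\e R',s+\e R']$. Then
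\begin{equation}\label{eq:glaeser}
f\ge0,\quad f''\le\frac2{\e R'},\quad f(s)\le3\e\qquad\Longrightarrow\qquad
|f'(s)|\le\eta .
\end{equation}
Indeed, evaluating $f$ at $s\pm\e\sqrt{3R'}$ gives $|f'(s)|\le2\sqrt{3/R'}$.

\section{Upper bounds on the recession}\label{sec:upper}

For $0\le z\le\e Z$ set
\[
q(z)=(\alpha_1-3\delta)z-\frac{\delta z^2}{\e Z},\qquad\text{so that}\quad
q(z)\ge(\alpha_1-4\delta)z .
\]
We call \emph{rising hooks} the functions $\e h(s/\e-k)+\e l$, and \emph{falling hooks}
the functions $\e h(k-s/\e)+\e(l+\frac12)$, where $k,l\in\Z$. The graph of a hook lies
in $\e\cN$ wherever its slope is at most $2$ in absolute value.

\begin{lemma}[\bf Staircases]\label{lem:stair}
Let $B$ be a nondecreasing $C^2$ function on a compact interval $I_*\subseteq I$, with
$|B'-m|\le2\eta$ and $|B''|\le1/(\e R)$. Let $S$ be the minimum of all rising hooks
that lie above $B$ on $I_*$. Then:
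\begin{itemize}
\item[a)] $S$ is continuous and $B\le S\le B+3\e$;
\item[b)] $S(s)+q(z)$ does not touch $u^+$ at any point with $z<\e Z$, $s\in I_*$ and
$\dist(s,\p I_*)\ge\e R$;
\item[c)] if $s_*$ is interior to $I_*$ and $B$ is constant on $I_*\cap\{s\le s_*\}$,
with value in $\e\Z$, then $S=B$ on $I_*\cap\{s\le s_*-\e\}$.
\end{itemize}
The mirror statement holds for nonincreasing $B$ and falling hooks, with
$\e(\frac12+\Z)$ in place of $\e\Z$.
\end{lemma}

\begin{proof}
a) Given $s_0\in I_*$, translate the graph of $\e h(\cdot/\e)$ so that its parabolic
part is tangent to the graph of $B$ at $s_0$. The parabolic part lies above $B$ because
$B''\le1/(\e R)$. Then the flat part also lies above $B$, because $B$ is nondecreasing.
Move the vertex to the left and upwards, by at most $\e$ each, to a point of $\e\Z^2$.
We obtain a rising hook above $B$, which exceeds $B(s_0)$ at $s_0$ by at most
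$\e+\e(B'(s_0)+1/R)\le3\e$. The hooks above $B$ that come within $3\e$ of $B$ have only
finitely many distinct restrictions to $I_*$. So the minimum is attained and is
continuous.

b) Suppose that $S+q$ touches $u^+$ at $(s,z,t)$, and let $g\ge S$ be a hook with
$g(s)=S(s)$. If $s$ is the abscissa of the vertex, replace $g$ by the full parabola.
Then $U=g+q$ is of class $C^2$ near the point and touches $u^+$. If $z>0$, then
\eqref{eq:A} gives
\[
\e\cM U\le\frac1R-\frac{2\mu\delta}Z<0=\e U_t .
\]
If $z=0$, we use \eqref{eq:glaeser} with $f=g-B$ to get $|g'(s)-m|\le3\eta$. In
particular $(s,g(s))\in\e\cN$, and by \eqref{eq:slopes}
\[
U_z=\alpha_1-3\delta\le(\gamma_1-\delta)\jp{g'}<\gamma_\e(s,U)\jp{U_s}.
\]
In both cases \eqref{eq:visc} is violated.

c) Take the rising hook whose vertex lies on the graph of $B$, with abscissa in
$(s_*-\e,s_*]$. If this vertex lies over $I_*$, the hook is above $B$ as in a). If not,
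the assertion is empty.
\end{proof}

We call $S$ the \emph{staircase} of $B$ on $I_*$. It is nondecreasing with respect to
$B$.

\begin{proposition}[\bf Monotone arcs do not recede]\label{prop:pin}
Suppose that $b$ is monotone, and that $b'\neq0$ at the endpoints of $I$. Then there is
$t_0>0$ such that, for all small $\e$,
\[
u^+(s,0,t)\le b(s)+5\e\qquad\text{for }s\in I',\ t\le t_0 .
\]
\end{proposition}

\begin{proof}
Choose a bump $\phi$, supported near the endpoints and so small that $b+\phi$ is
monotone. Set $B=b+\phi+\e$, and let $M\ge1$ be a bound for $|B''|$. Decrease $r$ so
that $r\le\mu\delta/M$, and define
\begin{equation}\label{eq:Phi}
\Phi=B+4\e+(\alpha_1-5\delta)z-\frac{\delta z^2}r\qquad\text{on }I\times[0,r].
\end{equation}
Then $\cM\Phi\le M-2\mu\delta/r<0$, so $\Phi$ does not touch $u^+$ where $z>0$. Let $S$
be the staircase of $B$ on $I$, and let $U=S+q$ on $I\times[0,\e Z]$. Since
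$\delta Z=5$, we have
\[
U<\Phi\ \text{ at }z=0,\qquad U>\Phi\ \text{ at }z=\e Z .
\]

By \eqref{eq:initial}, both $U$ and $\Phi$ exceed $u_0$. They exceed it by a positive
constant, independent of $\e$, at $z=r$ and for $s$ in a fixed neighbourhood of $\p I$.
By \eqref{eq:close} we can choose $t_0$ so that they remain above $u^+$ in those
places. Lemma \ref{lem:stair} b) now shows that Lemma \ref{lem:glue} applies to the
pair $\Phi,U$. Hence $u^+<\Phi$.
\end{proof}

On an extremal arc we need a rising staircase on the right and a falling one on the
left. Their flat parts can never be at the same height. We join them by a wave that
travels back and forth.

\begin{proposition}[\bf Facets recede at most at finite speed]\label{prop:upper}
There is $c_2>0$, depending only on $\beta_0,\beta_1,J$, with the following property.
If the arc is extremal and $D>0$ is sufficiently small, then for $T=D\ell(D)/c_2$ and
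all small $\e$
\[
u^+(s,0,T)\le\max\{b(s),b_0+9D\}+5\e\qquad\text{for }s\in I' .
\]
\end{proposition}

\begin{proof}
Here $m=0$ and $\alpha_1=\gamma_1$. Set
\[
\Lambda=\Gamma(1+w^{-2/3}),\qquad \mu_2=\frac1{1+(2\Gamma+3\Lambda)^2},\qquad
c_2=\frac{3(1+\Lambda^2)^2Z}{\mu_2\delta}.
\]
Write $\ell=\ell(D)$ and $[s_-,s_+]=\{b\le b_0+D\}$, and let $[s_1,s_2]$ be the
concentric interval of length $\ell/2$.

{\bf Step 1.} We define the macroscopic barrier. Choose a bump $\phi$ so small that
$b+\phi$ is monotone on each side of its minimum. Fix a smooth convex function $\psi$ on
$[0,+\infty)$, with $\psi=2$ on $[0,1]$ and $\psi(\xi)=\xi$ for $\xi\ge3$. Then
\[
\xi\le\psi(\xi)\le\max\{\xi,3\},\qquad 0\le\psi'\le1,\qquad
0\le\psi(\xi)-\xi\psi'(\xi)\le2 .
\]
Set
\[
Y(t)=2D+\frac{c_2t}\ell,\qquad
B(s,t)=b_0+\e+Y(t)\,\psi\Big(\frac{b(s)+\phi(s)-b_0}{Y(t)}\Big).
\]
We use only times at which $D\le Y\le4D$, and we take $D$ so small that
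$\{b\le b_0+12D\}\subset I'$. Then
\[
B\ge b+\phi+\e,\qquad |B_s|\le2\eta,\qquad 0\le B_t\le2Y',\qquad
B=b_0+\e+2Y\ \text{ on }[s_-,s_+].
\]
Convexity gives $(b')^2\le2\|b''\|_\infty(b-b_0)$. Hence $|B_{ss}|\le M$, with $M\ge1$
independent of $D$, $t$ and $\e$. Choose $r$ and $t_0$ as in the proof of Proposition
\ref{prop:pin}; they do not depend on $D$. Take $D$ so small that $T\le t_0$, and
define $\Phi$ by \eqref{eq:Phi}. Since $\cM\Phi<0\le\Phi_t$, the function $\Phi$ does
not touch $u^+$ where $z>0$.

{\bf Step 2.} We define the microscopic barriers. For $j\in\Z$ define $\tau_j$ by
$b_0+\e+2Y(\tau_j)=j\e/2$. We consider the intervals $[\tau_j,\tau_{j+1}]$ that meet
$[0,T]$, and we write $B_j=B(\cdot,\tau_j)$. Then
\[
\tau_{j+1}-\tau_j=\frac{\e\ell}{4c_2},\qquad B_j\le B_{j+1}\le B_j+\frac\e2 .
\]
For even $j$, let $S_j$ be the staircase of $B_j$ on $I\cap\{s\ge s_-\}$, restricted to
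$I_j=I\cap\{s\ge s_1\}$. For odd $j$, let $S_j$ be the staircase of $B_j$ on
$I\cap\{s\le s_+\}$, restricted to $I_j=I\cap\{s\le s_2\}$. By Lemma \ref{lem:stair},
\begin{equation}\label{eq:Sj}
S_j=j\e/2\ \text{ on }[s_1,s_2],\qquad S_{j+2}\ge S_j .
\end{equation}
Set $U_j=S_j+q$ on $I_j\times[0,\e Z]$, and
\[
\xi_j=1+\Lambda\Big(Z-\frac z\e\Big)+\frac{c_2(t-\tau_j)}{\e^2}-
\begin{cases}(s-s_1)/\e&\text{if $j$ is even,}\\
(s_2-s)/\e&\text{if $j$ is odd.}\end{cases}
\]
On $[\tau_j,\tau_{j+1}]\cap[0,T]$ we shall apply Lemma \ref{lem:glue} to the three
functions
\begin{equation}\label{eq:three}
\Phi,\qquad U_{j+1},\qquad \widetilde U_j:=U_j+\e(\xi_j)_+^3 .
\end{equation}
By symmetry we describe only the case of even $j$. On this time interval the set
$\{\xi_j\ge0\}$ lies in $\{s\le s_1+\ell/4+\e(1+\Lambda Z)\}$, and hence in $\{s<s_2\}$
for small $\e$.

{\bf Step 3.} We verify condition ii) of Lemma \ref{lem:glue}. By \eqref{eq:Sj},
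$\widetilde U_j>U_{j+1}$ at $s=s_1$, and $U_{j+1}>\widetilde U_j$ at $s=s_2$. Both $S_j$
and $S_{j+1}$ lie between $B-\frac12\e$ and $B+\frac72\e$. Thus at $z=\e Z$ only $\Phi$
is active. At $z=0$ the function $\Phi$ is not active, since $U_{j+1}<\Phi$ for
$s\le s_2$ and $\widetilde U_j=U_j<\Phi$ for $s\ge s_2$. Near $\p I$ none of the three
functions touches $u^+$, by the choice of $t_0$.

In view of Lemma \ref{lem:stair} b), it remains to consider a point where
$U=\widetilde U_j$ is active and $\xi=\xi_j\ge0$. There $s_1<s<s_2$, and
$\xi^3\le\frac12$ because $U\le U_{j+1}$. Near this point $U=j\e/2+q+\e\xi_+^3$ is of
class $C^2$, with
\[
U_s=-3\xi^2,\qquad U_z=q'-3\Lambda\xi^2,\qquad |U_z|\le2\Gamma+3\Lambda .
\]
If $z>0$, then \eqref{eq:A} gives
\[
\e(U_t-\cM U)\ge3c_2\xi^2-6(1+\Lambda^2)\xi+\frac{2\mu_2\delta}Z
\ge\frac{2\mu_2\delta}Z-\frac{3(1+\Lambda^2)^2}{c_2}>0 .
\]
If $z=0$, then $\gamma_\e\jp{U_s}\ge\gamma_\e-3\Gamma\xi^2$, and so
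\[
\gamma_\e\jp{U_s}-U_z\ge\gamma_\e-\gamma_1+3\delta+3\Gamma w^{-2/3}\xi^2 .
\]
If $\xi^3\le w$, the point $(s,U)$ is within $\e w$ of the line $y=j\e/2$, and then
$\gamma_\e>\gamma_1-\delta$. If $\xi^3>w$, the last term exceeds $3\Gamma$. In both
cases the right-hand side is positive. By \eqref{eq:visc}, $U$ does not touch $u^+$.

{\bf Step 4.} We verify condition i), by induction on $j$. On $\p I$, at $z=r$ and at
$t=0$ it follows from \eqref{eq:initial} and the choice of $t_0$. Suppose that $u^+$ is
below the functions \eqref{eq:three} at time $\tau_{j+1}$. The functions used on the
next interval are $\Phi$, $\widetilde U_{j+1}\ge U_{j+1}$ and $U_{j+2}$. By
\eqref{eq:Sj}, we have $U_{j+2}\ge U_{j+1}$ for $s\in[s_1,s_2]$, and
$U_{j+2}\ge U_j=\widetilde U_j$ for $s\ge s_2$. So $u^+$ is below the new functions at
time $\tau_{j+1}$.

We conclude that $u^+<\Phi$ up to time $T$. Since $Y(T)=3D$, we have
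$B(\cdot,T)\le\max\{b,b_0+9D\}+\e$ on $I'$, and the assertion follows.
\end{proof}

\section{Lower bounds on the recession}\label{sec:lower}

Given a continuous function $g(s,t)$, let $\widehat g(s,z,t)$, for $0\le z\le\e Z$, be
the unique solution $y$ of
\[
y=g(s,t)+(\alpha_0+4\delta)z+\frac{\delta z^2}{\e Z}
+\e\,v\Big(\frac s\e,\frac y\e,\frac z\e\Big).
\]
The map $g\mapsto\widehat g$ preserves order, and
\begin{equation}\label{eq:hat}
\widehat g<g+\e+(\alpha_0+5\delta)z,\qquad \widehat g>g-\e\ \text{ at }z=0 .
\end{equation}
We rescale Lemma \ref{lem:corrector} and combine it with Definition \ref{def:U} and
Lemma \ref{lem:touch}. This shows that \emph{$\widehat g$ does not touch $u^-$ at a
point with $z<\e Z$, provided $g$ is of class $C^2$ near $(s,t)$ and satisfies there}
\begin{equation}\label{eq:adm}
(s/\e,g/\e,g_s)\in\cK,\qquad |g_s-m|\le3\eta,\qquad \e(|g_t|+|g_{ss}|)\le\sigma .
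\end{equation}

\begin{proposition}[\bf The contact line does not advance]\label{prop:noadvance}
After decreasing $r$, there is $t_0>0$ such that, for all small $\e$,
\[
u^-(s,z,t)>b(s)-4\e+(\alpha_0+8\delta)z\qquad\text{on }I'\times[0,r]\times[0,t_0].
\]
\end{proposition}

\begin{proof}
Let $\phi$ be a bump, set $B=b-\phi-\e$, and let $M\ge1$ be a bound for $|B''|$. Assume
that $r\le\mu\delta/M$ and $2\e R_1M\le1$. Dilate the domes \eqref{eq:domes} by the
factor $\e$, and let $S$ be the maximum of those that lie below $B$ on $I$.

We claim that $S\ge B-2\e$. Given $s_0\in I$, choose $k\in\Z$ so that
$f(s)=B(s)+(s-\e k)^2/(2\e R_1)$ satisfies $|f'(s_0)|\le1/R_1$. Since
$f''\ge1/(2\e R_1)$, we have $\min_If\ge f(s_0)-\e/R_1$. Take the largest $l\in\Z$ with
$\e(y_0+l)\le\min_If$. The dome with parameters $k,l$ proves the claim. Only finitely
many domes below $B$ come within $2\e$ of $B$ at a point at distance at least $\e R_1$
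from $\p I$, by \eqref{eq:glaeser}. From now on we let $S$ be the maximum of these domes
and of the finitely many just constructed. Then $S$ is continuous and
$B-2\e\le S\le B$.

Suppose that $\widehat S$ touches $u^-$ at a point with $z<\e Z$ and
$\dist(s,\p I)\ge\e R_1$. Then so does $\widehat g$, where $g\le S$ is a dome with
$g(s)=S(s)$. By \eqref{eq:glaeser}, $|g'(s)-B'(s)|\le\eta$. So \eqref{eq:adm} holds,
which is a contradiction.

Now set
\[
\Phi_0=B-3\e+(\alpha_0+8\delta)z+\frac{\delta z^2}r\qquad\text{on }I\times[0,r].
\]
Then $\cM\Phi_0\ge2\mu\delta/r-M>0$. By \eqref{eq:hat}, $\widehat S>\Phi_0$ at $z=0$,
and $\widehat S<\Phi_0$ at $z=\e Z$. By \eqref{eq:initial}, both functions are smaller
than $u_0$, with a margin independent of $\e$ at $z=r$ and near $\p I$. Choose $t_0$ by
\eqref{eq:close}. Lemma \ref{lem:glue} gives $u^->\Phi_0$, which implies the assertion.
\end{proof}

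\begin{proposition}[\bf Facets recede at positive speed]\label{prop:lower}
Let $c_1=\sigma/4$. If the arc is extremal and $D>0$ is sufficiently small, then for
$T=D\ell(2D)/c_1$ and all small $\e$
\[
u^-(s,0,T)\ge\max\{b(s),b_0+D\}-4\e\qquad\text{for }s\in I' .
\]
\end{proposition}

\begin{proof}
Here $m=0$ and $\alpha_0=\gamma_0$. Write
\[
[s_-,s_+]=\{b\le b_0+2D\},\qquad L=s_+-s_-,\qquad r'=\frac{2D}\delta,\qquad
Y(t)=b_0+\frac{c_1t}L .
\]
Then $Y(T)=b_0+D$, and $L\ge2D$ because $|b'|\le1$. Take $D$ so small that
$[s_-,s_+]\subset I'$, $r'\le r$ and $T\le t_0$, where $r$ and $t_0$ are given by
Proposition \ref{prop:noadvance}. We shall apply Lemma \ref{lem:glue} in
$Q=[s_-,s_+]\times[0,r']$, for $0\le t\le T$.

The first barrier is
\[
\Phi_1=Y(t)-4\e+(\gamma_0+6\delta)z+\frac{\delta z^2}{r'} .
\]
Since $c_1\le\mu\delta^2$, we have $\cM\Phi_1\ge\mu\delta^2/D>c_1/L=\p_t\Phi_1$. So
$\Phi_1$ does not touch $u^-$ where $z>0$.

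For the second barrier define $\tau_j$, $j\in\Z$, by $Y(\tau_j)=\e(j/2+2)$. For
$s\in[s_-,s_+]$ and $t\in[\tau_j,\tau_{j+1}]$ set
\[
g(s,t)=\e\Big(\frac j2+\frac14\Big)
+\e\,\Theta\Big(\frac{4c_1(t-\tau_j)}{\e^2}-\frac{d_j(s)}\e\Big),\qquad
d_j(s)=\begin{cases}s_+-s&\text{if $j$ is even,}\\
s-s_-&\text{if $j$ is odd.}\end{cases}
\]
The argument of $\Theta$ is nonpositive at time $\tau_j$. Since
$\tau_{j+1}-\tau_j=\e L/(2c_1)$, it is at least $L/\e>P$ at time $\tau_{j+1}$. Hence
$g$ is continuous, and it is smooth for $s_-<s<s_+$. At each time its graph, dilated by
$1/\e$, is part of one of the kinks \eqref{eq:kinks}. Moreover
\[
|g_s|\le(2R)^{-1/2}\le\eta,\qquad \e(|g_t|+|g_{ss}|)\le2c_1+\sigma/2=\sigma .
\]
Thus \eqref{eq:adm} holds, and $\widehat g$ does not touch $u^-$ where $s_-<s<s_+$ and
$z<\e Z$.

By construction $Y-3\e\le g\le Y-\e$. So \eqref{eq:hat} gives $\widehat g>\Phi_1$ at
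$z=0$, and $\widehat g<\Phi_1$ at $z=\e Z$. This proves condition ii) of Lemma
\ref{lem:glue}.

Both barriers are smaller than $Y(t)+(\gamma_0+7\delta)z$. At $t=0$ this function is at
most $u_0$, by \eqref{eq:initial}. At $s=s_\pm$ and at $z=r'$ it is at most
$b(s)-D+(\gamma_0+8\delta)z$, which is smaller than $u^-$ by Proposition
\ref{prop:noadvance} if $4\e\le D$. This proves condition i).

Therefore $u^-(s,0,T)>b_0+D-4\e$ on $[s_-,s_+]$. Together with Proposition
\ref{prop:noadvance}, this gives the assertion.
\end{proof}

\section{The macroscopic motion of the contact line}\label{sec:proof}

\begin{proof}[\bf Proof of Theorem \ref{teo:main}]
Let $\cU$ be as in Definition \ref{def:U}, and set $c=c_1/4$ and $C=81c_2$. Since $\cU$
is invariant under rotation by $\pi/2$, we may rotate the coordinates accordingly. Then
any component $\Sigma$ as in the statement has a neighbourhood in $\p\omega$ which is a
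graph satisfying \eqref{eq:window}, where $m$ is the slope at $\Sigma$. We take $I'$ so
that $\Sigma$ lies over its interior.

a) If $e$ is not a coordinate direction, then $m\ne0$, and we may assume that $b'\ne0$
on $I$. Otherwise $b$ is monotone near $\Sigma$ by hypothesis. In that case $\Sigma$
corresponds to a connected component of $\{b'=0\}$, so we can choose the endpoints of
$I$ where $b'\ne0$. The assertion follows from Propositions \ref{prop:pin} and
\ref{prop:noadvance} and from \eqref{eq:trace}.

b) Near each of the four components $\Sigma$ with a coordinate normal, the contact line
is an extremal arc. For such an arc let
\[
a(D)=\int_0^D\ell(D')\,dD'
\]
be the area of the cap of depth $D$. For small $D$ the function $\ell$ is nonnegative,
nondecreasing and concave. Hence
\[
\tfrac12D\ell(D)\le a(D)\le D\ell(D),\qquad \ell(kD)\le k\ell(D)\quad\text{for }k\ge1 .
\]
Given a small $t>0$, define $D_1$ and $D_2$ by $D_1\ell(2D_1)=c_1t$ and
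$D_2\ell(D_2)=c_2t$. Both tend to $0$ with $t$, and
\[
a(D_1)\ge\frac{c_1t}4=ct,\qquad a(9D_2)\le81c_2t=Ct .
\]
By Propositions \ref{prop:upper} and \ref{prop:lower}, for all small $\e$ we have on
$I'$
\begin{equation}\label{eq:final}
\begin{aligned}
u^-(\cdot,0,t)&\ge\max\{b,\ b_0+a^{-1}(ct)\}-4\e,\\
u^+(\cdot,0,t)&\le\max\{b,\ b_0+a^{-1}(Ct)\}+5\e .
\end{aligned}
\end{equation}

The rest of $\p\omega$ is covered by finitely many neighbourhoods to which a) applies,
and which do not meet the four caps when $t$ is small. The remaining points of
$\p\Omega$ are at positive distance from the surface $\Omega\cap\p E_0$. By Lemma
\ref{lem:holder}, they keep their initial phase for a time independent of $\e$. Now b)
follows from \eqref{eq:final} and \eqref{eq:trace}.
\end{proof}

\begin{remark}[\bf Rates]
Estimate \eqref{eq:final} is local: it holds on every extremal arc, whether or not
$\omega$ is convex. If $\Sigma$ is a segment of length $L$, then $a^{-1}(t)\sim t/L$ as
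$t\to0$. If $\Sigma$ is a point of curvature $k>0$, then
$a^{-1}(t)\sim(9k/32)^{1/3}t^{2/3}$. These are the rates stated in the Introduction.
\end{remark}

\begin{remark}[\bf Flat fronts]\label{rem:planes}
Consider a plane in any direction, with $\nu\cdot e_3\in J$. After a rotation by a
multiple of $\pi/2$ it is the graph of $B(s)+\alpha z$, where $B$ is affine with slope
$m\in[-1,1]$ and $\alpha\in[\alpha_0+12\delta,\alpha_1-12\delta]$. Let $S^+$ be the
staircase of $B$ on $\R$, and let $S^-$ be the maximum of the dilated domes below $B$.
Consider
\[
\min\{B+4\e+\alpha z,\ S^++q\}\qquad\text{and}\qquad
\max\{B-3\e+\alpha z,\ \widehat{S^-}\},
\]
where the second entries are used only for $z\le\e Z$. The computations in Lemma
\ref{lem:stair} and Proposition \ref{prop:noadvance} show that these functions are,
respectively, a stationary viscosity supersolution and subsolution of \eqref{eq:flow}
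in graph form. Both stay within $4\e$ of the plane. In this sense every angle with
cosine in $J$ belongs to the pinning interval of every direction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD05} G. Alberti, A. DeSimone, Wetting of rough surfaces: a homogenization
approach, Proc. R. Soc. Lond. Ser. A 461 (2005), 79--97.

\bibitem{AD11} G. Alberti, A. DeSimone, Quasistatic evolution of sessile drops and
contact angle hysteresis, Arch. Ration. Mech. Anal. 202 (2011), 295--348.

\bibitem{ATW93} F. Almgren, J.E. Taylor, L. Wang, Curvature-driven flows: a variational
approach, SIAM J. Control Optim. 31 (1993), 387--438.

\bibitem{BK18} G. Bellettini, Sh.Yu. Kholmatov, Minimizing movements for mean curvature
flow of droplets with prescribed contact angle, J. Math. Pures Appl. 117 (2018), 1--58.

\bibitem{BGN10} A. Braides, M.S. Gelli, M. Novaga, Motion and pinning of discrete
interfaces, Arch. Ration. Mech. Anal. 195 (2010), 469--498.

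\bibitem{BMN17} A. Braides, A. Malusa, M. Novaga, Crystalline evolutions with rapidly
oscillating forcing terms, arXiv:1707.03342.

\bibitem{BCF51} W.K. Burton, N. Cabrera, F.C. Frank, The growth of crystals and the
equilibrium structure of their surfaces, Philos. Trans. Roy. Soc. London Ser. A 243
(1951), 299--358.

\bibitem{CL07} L.A. Caffarelli, K.-A. Lee, Homogenization of oscillating free
boundaries: the elliptic case, Comm. Partial Differential Equations 32 (2007),
149--162.

\bibitem{CM07} L.A. Caffarelli, A. Mellet, Capillary drops: contact angle hysteresis
and sticking drops, Calc. Var. Partial Differential Equations 29 (2007), 141--160.

\bibitem{CMP15} A. Chambolle, M. Morini, M. Ponsiglione, Nonlocal curvature flows,
Arch. Ration. Mech. Anal. 218 (2015), 1263--1329.

\bibitem{DGO07} A. DeSimone, N. Grunewald, F. Otto, A new model for contact angle
hysteresis, Netw. Heterog. Media 2 (2007), 211--225.

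\bibitem{EJ26} T. Eto, J. Jang, Convergence of a minimizing movement scheme for
contact-angle mean curvature flow in a smooth bounded domain, arXiv:2607.00094.

\bibitem{E89} L.C. Evans, The perturbed test function method for viscosity solutions of
nonlinear PDE, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{F21} W.M. Feldman, Limit shapes of local minimizers for the Alt--Caffarelli
energy functional in inhomogeneous media, Arch. Ration. Mech. Anal. 240 (2021),
1255--1322.

\bibitem{FH25} W.M. Feldman, Z. Huang, Homogenization of a vertical oscillating Neumann
condition, arXiv:2505.17298.

\bibitem{FKP23} W.M. Feldman, I.C. Kim, N. Po\v z\'ar, On the geometry of rate
independent droplet evolution, arXiv:2310.03656.

\bibitem{FS19} W.M. Feldman, C.K. Smart, A free boundary problem with facets, Arch.
Ration. Mech. Anal. 232 (2019), 389--435.

\bibitem{G06} K.B. Glasner, Homogenization of contact line dynamics, Interfaces Free
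Bound. 8 (2006), 523--542.

\bibitem{K08} I.C. Kim, Homogenization of a model problem on contact angle dynamics,
Comm. Partial Differential Equations 33 (2008), 1235--1271.

\bibitem{LFO26} Z. Lin, W.M. Feldman, B. Osting, A domain decomposition method for the
directional contact angle hysteresis interval on doubly periodic rough surfaces,
arXiv:2609.17811.

\bibitem{LS95} S. Luckhaus, T. Sturzenhecker, Implicit time discretization for the mean
curvature flow equation, Calc. Var. Partial Differential Equations 3 (1995), 253--271.

\end{thebibliography}

\end{document}
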